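\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bun}{\mathrm{Bun}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BGm}{\mathrm{B}\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
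\newtheorem*{cor*}{Corollary}

\begin{document}

\title{A complete semiorthogonal decomposition for $\mathrm{Bun}_2^L$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decompose the whole coherent derived category of the moduli stack of rank two bundles with fixed determinant into two copies of the derived category of each symmetric power of the curve. There is no remainder, and no condition at infinity is imposed on the complexes. The components are mutations of half of the blocks of Xu and Yau, and they refine to the Harder--Narasimhan decomposition.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\geq1$, and let $B=\bun_2^L$ be the stack of rank two bundles on $X$ with determinant $L$. There are two natural ways to cut the derived category of $B$ into pieces. The Harder--Narasimhan stratification gives the category of the semistable locus, together with infinitely many copies of the category of the Jacobian for each unstable stratum \cite{HL,HL2}. The universal bundle gives embeddings of the categories $\D^b(\sym^nX)$. Xu and Yau \cite{XY} showed that the blocks
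\begin{equation}\label{xy}
\cL^{\otimes k}\otimes\D^b(\sym^nX),\qquad 0\leq k<4,\quad n\geq0,
\end{equation}
are semiorthogonal, where $\cL$ is the positive generator of $\Pic\,B$. They conjectured that the right orthogonal $\cA$ of these blocks is zero, and that the two decompositions are related by mutation. In this paper we settle both questions.

Since $B$ is not quasi-compact, we must say what it means for a decomposition to be complete. Let $\D(B)$ be the category of complexes with coherent cohomology that are bounded on every quasi-compact open substack. It contains $\D^b\mathrm{Coh}(B)$, and its objects need not have finite Tor-amplitude. We call a semiorthogonal sequence $(\cC_i)_{i\in\mathbb Z}$ a \emph{locally finite semiorthogonal decomposition} if every $F\in\D(B)$ has a functorial tower
\[
\cdots\longrightarrow F_{\geq i+1}\longrightarrow F_{\geq i}\longrightarrow\cdots\longrightarrow F
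\]
with two properties. The cone of $F_{\geq i+1}\to F_{\geq i}$, called a component of $F$, lies in $\cC_i$. On each quasi-compact open substack, $F_{\geq i}=0$ for $i\gg0$ and $F_{\geq i}=F$ for $i\ll0$.

For $e\geq0$ let $B_{\leq e}$ be the open substack of bundles all of whose line subbundles $A$ satisfy $2\deg A-\deg L\leq e$. These substacks are quasi-compact and exhaust $B$, and $B_{\leq0}$ is the semistable locus.

\begin{thm*}
For $L$ of any degree, over an algebraically closed field of any characteristic, there is a locally finite semiorthogonal decomposition
\begin{equation}\label{main}
\D(\bun_2^L)=\langle\ \dots,\cR^-_1,\cR^-_0,\cR^+_0,\cR^+_1,\dots\ \rangle,
\qquad \cR_n^\pm\simeq\D^b(\sym^nX),
\end{equation}
with the following properties.
\begin{enumerate}
\item For each $N$, the segment $\langle\cR_N^-,\dots,\cR_N^+\rangle$ is a mutation of the sequence of blocks \eqref{xy} with $k\in\{0,1\}$ and $n\leq N$.
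\item A complex has finitely many nonzero components if and only if it satisfies the window condition \eqref{window} on all but finitely many Harder--Narasimhan strata.
\item Each $\cR_n^\pm$ decomposes into one copy of $\D^b(\sym^{\min(n,2g-2-n)}X)$ and $\max(n-g+1,0)$ copies of $\D^b(\mathrm{Jac}\,X)$. On $B_{\leq e}$ each of these pieces either vanishes or embeds, and those that embed form a semiorthogonal decomposition of $\D^b(B_{\leq e})$. The pieces that appear when an unstable stratum is added are exactly the weight components of that stratum.
\end{enumerate}
\end{thm*}

Here negative symmetric powers are empty. Thus two of the four twists in \eqref{xy} already account for every complex, and parts 1 and 3 give the expected mutation for these twists. The conjecture $\cA=0$ is false as it stands, because $\cL^{-1}\in\cA$. It is true for complexes whose weights grow more slowly than those of $\cL^{-1}$ (Theorem \ref{thm:A}).

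The proof uses the stack of line subsheaves of a rank two bundle, which is Drinfeld's compactification \cite{BG}, stratified by the number of zeros of the inclusion. Direct images of line bundles from this stack detect the extreme weights of a complex at split bundles. For subsheaves of very negative degree they give generators of the blocks \eqref{xy}. For destabilizing subsheaves they give the weight components of the unstable strata. In this way Jacobians coming from different strata assemble into one symmetric power.

\begin{cor*}
For every $e$, the restriction $\D(B)\to\D^b(B_{\leq e})$ has a fully faithful section whose values are finite extensions of objects of the blocks \eqref{xy} with $k\in\{0,1\}$. If $\deg L$ is odd and $e=0$, only blocks with $n\leq2g-2$ occur. In that case the derived category of the coarse moduli space decomposes into two copies of $\D^b(\sym^nX)$ for each $n\leq g-2$ and one copy of $\D^b(\sym^{g-1}X)$.
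\end{cor*}

The last sentence is the conjecture of Belmans--Galkin--Mukhopadhyay and Narasimhan. Over $\mathbb C$ it was proved by Tevelev--Torres \cite{TT} and Tevelev \cite{Tev}. Sink and Tevelev \cite{ST} treated even degree, and Bu, P\u adurariu and Toda \cite{BPT} decomposed semistable stacks by parabolic induction. Together with \cite{HL}, these results already give some decomposition of each $\D^b(B_{\leq e})$ over $\mathbb C$. What we add is the decomposition \eqref{main} of the whole stack and its identification with the tautological blocks. We do not use these results, but the stratification of pairs by zeros of the section is familiar from \cite{Tha,TT}. The weight arguments go back to \cite{Tel2,HL}. Filtering a category by weight bounds is an idea of \cite{SVdB}, and weight conditions on stacks that are not quasi-compact appear in \cite{PT,To26}.

Xu \cite{Xu} has extended the construction of \cite{XY} to principal bundles, and states that his decomposition of the stack is complete. We use nothing from that paper. By Theorem \ref{thm:A}, completeness cannot mean that the blocks with finitely many twists have zero right orthogonal. Our results are for rank two only.

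\section{The main theorem}

Put $d=\deg L$ and $X_n=\sym^nX$. Let $\cE$ be the universal bundle and $\cL=(\det\RG(X,\cE))^{-1}$. For a smooth stack $Y$, $\D(Y)$ denotes the category of perfect complexes with its usual enhancement. This agrees with the definition of $\D(B)$ above, and is $\D^b\mathrm{Coh}(Y)$ for the quasi-compact stacks that occur. Functors between these categories are derived, evident pullbacks are omitted, and $p_Y$ is the projection to a factor $Y$. In $\langle\cC_1,\cC_2\rangle$ there are no morphisms from $\cC_2$ to $\cC_1$.

We use two facts about a smooth projective variety $Y$. First, for any $t_0$, the powers of exponent $t\geq t_0$ of an ample or anti-ample line bundle split-generate $\D(Y)$ \cite{Orl}. Second, every cohomological functor of finite type on $\D(Y)$ is representable \cite{BVdB}. Hence a copy of $\D(Y)$ in an Ext-finite triangulated category is admissible, and we may mutate through it \cite{BK}.

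The letters $\delta,\epsilon$ always denote integers congruent to $d$ modulo $2$. Let $J_\delta=\Pic^{(d+\delta)/2}X$, with a Poincar\'e bundle $\cP$. Let $\ell$ be the line bundle of weight one on $\BGm$. The bundle $(\cP\otimes\ell)\oplus(L\otimes\cP^{-1}\otimes\ell^{-1})$ defines a map $\sigma_\delta:J_\delta\times\BGm\to B$. For $F\in\D(B)$ write
\[
\sigma_\delta^*F=\bigoplus_wF_{\delta,w}\otimes\ell^w,\qquad
t_F(\delta)=\max\{w:F_{\delta,w}\neq0\}\in\mathbb Z\cup\{-\infty\}.
\]
The $w$ that occur are the \emph{weights of $F$ at $\delta$}. The line bundle $\cL$ has weight $-\delta$. Exchanging the two summands shows that the weights at $-\delta$ are the negatives of the weights at $\delta$.

A nonzero $F$ has weights at arbitrarily negative $\delta$. Indeed, a bundle $E$ in its support has line subbundles $A$ of arbitrarily negative degree, $E$ specializes to $A\oplus LA^{-1}$, and the support is closed.

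Call a stack $S$ \emph{contracted} over a smooth projective variety $Y$ if $S=[W^1/(W^0\rtimes\Gm)]$, where $W^0\to W^1$ is a map of vector bundles on $Y$ and $\Gm$ acts on both with weight $2$. Restricting $G\in\D(S)$ to the zero section $Y\times\BGm$ defines its weights and its weight components $G_w\in\D(Y)$. The basic example is the stack of extensions
\begin{equation}\label{ext}
0\longrightarrow A\otimes\ell\longrightarrow E\longrightarrow LA^{-1}\otimes\ell^{-1}\longrightarrow0,
\end{equation}
where $A$ varies in a family over $Y$. Here $W^\bullet$ computes $\RG(X,A^2L^{-1})$. The following lemma is standard in characteristic zero. The appendix gives a proof in any characteristic.

\begin{lem}\label{lem:con}
Let $S$ be contracted over $Y$.
\begin{enumerate}
\item[(a)] If $G\in\D(S)$ has weights $\leq0$, then $\RG(S,G)\simeq\RG(Y,G_0)$.
\item[(b)] Pullbacks from $Y\times\BGm$ generate $\D(S)$ as a triangulated category, and $\RG(S,G)$ is finite-dimensional for all $G$.
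\item[(c)] Suppose $S$ is closed in a smooth stack $\cY$ of finite type, with normal bundle of rank $c$ and pure weight $-2$. For $G\in\D(\cY)$, the local cohomology $\RG_S(\cY,G)$ is finite-dimensional. It is zero if $G|_S$ has weights $<2c$.
\end{enumerate}
\end{lem}

For $\delta\geq1$ the Harder--Narasimhan stratum $S_\delta=B_{\leq\delta}\setminus B_{\leq\delta-1}$ is the stack \eqref{ext} with $A\in J_\delta$. Its normal bundle $H^1(X,LA^{-2})\otimes\ell^{-2}$ has rank $\delta+g-1$.

For any $\delta$, let $P_\delta$ be the stack of tuples $(A,\ell,E,s)$, where $A\in J_\delta$, $\ell$ is a line, $E\in B$, and $s:A\otimes\ell\to E$ is nonzero. The map $\pi:P_\delta\to J_\delta\times B$ is proper. Put $\cO(1)=\ell^{-1}$ and $K_{\delta,a}=\pi_*\cO(a)$.

Given a quasi-compact open $U\subset B$, choose a sufficiently large effective divisor $H$ on $X$. On $J_\delta\times U$ the complex $\RG(X,E\otimes A^{-1})$ is then represented by the map of vector bundles
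\[
V^0=H^0(E\otimes A^{-1}(H))\longrightarrow V^1=H^0(E\otimes A^{-1}(H)|_H).
\]

\begin{lem}\label{lem:P}
\begin{enumerate}
\item[(a)] The stack $P_\delta$ is smooth over $J_\delta$. Put $b=\delta+2g-2-a$. On $J_\delta\times U$, the complex $K_{\delta,a}$ is an iterated extension of the objects
\[
\Lambda^iV^{1\vee}\otimes\sym^{a-i}V^{0\vee}[i]\qquad(0\leq i\leq a)
\]
and of shifts of the objects
\[
\det V^0\otimes\det V^{1\vee}\otimes\Lambda^iV^1\otimes(\sym^{b-i}V^{0\vee})^\vee\qquad(0\leq i\leq b).
\]
\item[(b)] Let $P^{\leq i}_\delta$ be the open substack where $s$ has at most $i$ zeros, counted with multiplicity. Its closed substack $P^i_\delta$ where $s$ has exactly $i$ zeros is contracted over $J_\delta\times X_i$, with normal bundle of rank $i$ and weight $-2$. For $F\in\D(B)$, the weights of $F(a)$ on $P^i_\delta$ are at most $t_F(\delta+2i)-a$.
\end{enumerate}
\end{lem}

\begin{proof}
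(a) The stack $P_\delta$ is the zero locus of a section of $V^1(1)$ on the bundle $\mathbb P(V^0)$ of lines in $V^0$. With $A$ fixed, the derivative of this section has the same cokernel as
\[
H^1(\mathfrak{sl}(E))\longrightarrow H^1(E\otimes A^{-1}),\qquad\xi\mapsto\xi s.
\]
This map is onto, because $\mathfrak{sl}(E)\to E\otimes A^{-1}$ is generically onto. So $P_\delta$ is smooth over $J_\delta$, and $\cO(a)$ has a Koszul resolution with terms $\Lambda^jV^{1\vee}(a-j)$. Push these terms forward and use $\mathrm{rk}\,V^1-\mathrm{rk}\,V^0=\delta+2g-2$. This is the usual construction of the Eagon--Northcott complexes.

(b) Let $\bar P^i\subset X_i\times P_\delta$ be the zero locus of $s|_D$, which is a section of the rank $2i$ bundle $H^0(D,E\otimes A^{-1})\otimes\ell^{-1}$. It classifies nonzero maps $A(D)\otimes\ell\to E$. So it is the base change of $P_{\delta+2i}$ along $J_\delta\times X_i\to J_{\delta+2i}$, with $\ell$ changed by a line bundle on $J_\delta\times X_i$. In particular it is smooth of codimension $2i$.

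The projection $\nu_i:\bar P^i\to P_\delta$ is proper. Over $P_\delta^{\leq i}$ it is a monomorphism, since there $D$ is the zero scheme of $s$. It is therefore a closed immersion over $P_\delta^{\leq i}$, and its image $P^i_\delta$ is the stack \eqref{ext} for the family $A(D)$. This gives the bound on the weights of $F(a)$.

The normal bundle is the quotient of $H^0(D,E\otimes A^{-1})\otimes\ell^{-1}$ by the tangent bundle of $X_i$. The former has weights $0$ and $-2$, each with multiplicity $i$, and the latter has weight $0$.
\end{proof}

Define $\Phi_{\delta,a}:\D(J_\delta)\to\D(B)$ by $\Phi_{\delta,a}(C)=\big(p_{B*}(C^\vee\otimes K_{\delta,a})\big)^\vee$. At $\epsilon$ the bundles $V^0,V^1$ have weights $\pm1$, and $\det V^0\otimes\det V^{1\vee}$ has weight $\epsilon$. Hence the weights of $\Phi_{\delta,a}(C)$ at $\epsilon$ lie in
\begin{equation}\label{wphi}
[-a,a]\ \cup\ [-\epsilon-b,-\epsilon+b],\qquad b=\delta+2g-2-a.
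\end{equation}
Lemma \ref{lem:P} also shows that $\Phi_{\delta,a}=0$ if $a,b<0$, and that $K_{\delta,0}=\cO$ if $\delta<2-2g$. The next statement is our main tool.

\begin{thm}\label{thm:key}
Let $F\in\D(B)$ satisfy $t_F(\delta)\leq a$, and $t_F(\epsilon)<a+\epsilon-\delta$ for all $\epsilon>\delta$. Then, naturally in $C$ and $F$,
\[
\RHom(\Phi_{\delta,a}(C),F)\simeq\RHom(C,F_{\delta,a}).
\]
If we assume only that $t_F(\epsilon)<a+\epsilon-\delta$ for $\epsilon\gg0$, the left side is still finite-dimensional.
\end{thm}

\begin{proof}
The left side is $\RG(P_\delta,C^\vee\otimes F(a))$, the homotopy limit of the cohomology of the $P_\delta^{\leq i}$. By Lemmas \ref{lem:con}(c) and \ref{lem:P}(b), adding the stratum $P^i_\delta$ with $i>0$ changes nothing when $t_F(\delta+2i)-a<2i$. Lemma \ref{lem:con}(a) computes the contribution of $P^0_\delta$. Under the weaker assumption finitely many strata contribute, each by a finite-dimensional complex.
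\end{proof}

We now recall the blocks \eqref{xy}. Let $\cE_n$ be the sheaf of $\mathfrak S_n$-invariants in the direct image of $\cE^{\boxtimes n}$ along $X^n\times B\to X_n\times B$. A family of bundles is trivial near any finite subset of a fibre. So $\cE_n$ is locally the sum of the direct images of the $\cO_{X_i\times X_{n-i}}$, $0\leq i\leq n$. It is therefore a vector bundle, and its formation commutes with base change on $B$.

The same construction turns a line bundle $A$ on $X$ into a line bundle $A^{(n)}$ on $X_n$, whose inverse we write as $A^{-(n)}$. For a point $x\in X$, the bundle $\cO_{X_n}(1)=\cO(x)^{(n)}$ is ample.

Put $E_n(C)=p_{B*}(C\otimes\cE_n)$ for $C\in\D(X_n)$. This complex has finite Tor-amplitude. Its weights at every $\delta$ lie in $[-n,n]$, and
\begin{equation}\label{psi}
E_n(C)_{\delta,n}=\Psi_\delta(C):=p_{J_\delta*}(C\otimes\cP^{(n)}).
\end{equation}
Consider the following condition on $F\in\D(B)$:
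\[
(*_n)\qquad t_F(\epsilon)\leq n\ \text{ for }\epsilon\ll0,\qquad\text{and}\qquad\sup_{\epsilon\geq0}\,(t_F(\epsilon)-\epsilon)<\infty.
\]

\begin{lem}\label{lem:fibre}
Let $n\geq0$, and let $F$ satisfy $(*_n)$. For $\delta\ll0$ and all $A\in J_\delta$, there is a natural isomorphism of $\RHom(E_n(A^{-(n)}),F)$ with the derived fibre of $F_{\delta,n}$ at $A$.
\end{lem}

\begin{proof}
Let $K_A$ be the restriction of $K_{\delta,n}$ to $\{A\}\times B$. For $\delta\ll0$, Theorem \ref{thm:key} applies with $a=n$. Taking $C^\vee$ to be the skyscraper at $A$, it identifies the fibre with $\RHom(K_A^\vee,F)$. The section $s^{\otimes n}$ defines a map
\[
\phi:K_A^\vee\longrightarrow E_n(A^{-(n)}),
\]
and it suffices to show that $\phi$ is invertible for $\delta\ll0$.

Let $U=B_{\leq n+1}$. By Serre vanishing over $\Pic^0X\times U$, for $\delta\ll0$ neither $\cE\otimes A^{-1}$ nor $\cE_n\otimes A^{-(n)}$ has higher direct images on $U$. Then $\phi|_U$ is the canonical isomorphism $(\sym^nV^\vee)^\vee\simeq(V^{\otimes n})^{\mathfrak S_n}$, where $V=H^0(E\otimes A^{-1})$.

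On all of $B$ the source and target of $\phi$ have Tor-amplitude in $[0,n]$. For the source this is Lemma \ref{lem:P}(a) with $b<0$. So the cone of $\phi$ is locally a complex of vector bundles of length at most $n+1$, supported in codimension at least $n+2$. By the acyclicity lemma it is zero.
\end{proof}

Let $\cT_n$ be the essential image of $E_n$. In characteristic zero the first two assertions below are due to \cite{XY}.

\begin{thm}\label{thm:blocks}
The functors $E_n$ are fully faithful. The sequence
\[
\cT_0,\ \cT_1,\ \dots;\quad\cL\otimes\cT_0,\ \cL\otimes\cT_1,\ \dots
\]
is semiorthogonal. The triangulated category $\cZ$ that it generates is Ext-finite.
\end{thm}

\begin{proof}
It suffices to test morphisms out of the objects $E_n(A^{-(n)})$ with $\deg A\ll0$, since these $A^{-(n)}$ split-generate $\D(X_n)$.

Lemma \ref{lem:fibre} applies to $F=E_n(C)$, with a bound on $\delta$ independent of $C$. With \eqref{psi} it gives
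\[
\Hom(A^{-(n)},C)\xrightarrow{E_n}\Hom(E_n(A^{-(n)}),E_n(C))\simeq\Hom(A^{-(n)},C).
\]
The composite is natural in $C$, so it is a scalar by Yoneda's lemma. The scalar is nonzero, because $E_n$ sends the identity of $A^{-(n)}$ to the identity of a nonzero object. Thus $E_n$ is fully faithful.

If $F\in\cT_m$ with $m<n$, or $F\in\cL^{-1}\otimes\cT_m$ with $m$ arbitrary, then $(*_n)$ holds and $F_{\delta,n}=0$ for $\delta\ll0$. This gives the semiorthogonality. Finally, $E_n(A^{-(n)})$ is in the image of $\Phi_{\delta,n}$, and $t_F(\epsilon)$ is bounded above for $F\in\cZ$ and $\epsilon\geq0$. So the last assertion of Theorem \ref{thm:key} gives Ext-finiteness.
\end{proof}

For $m,n\geq-1$ put
\[
\cZ(m,n)=\langle\cT_0,\dots,\cT_m,\ \cL\otimes\cT_0,\dots,\cL\otimes\cT_n\rangle.
\]
The weights at $\delta$ of an object of $\cZ(m,n)$ lie in $[-m,m]\cup[-\delta-n,-\delta+n]$. We prove a converse.

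\begin{lem}\label{lem:peel}
Let $G$ satisfy $(*_n)$, where $n\geq-1$. Then there is a triangle $T\to G\to G'$ with $T\in\cZ(n,-1)$ such that $t_{G'}(\epsilon)-\epsilon$ is bounded above on the set of all $\epsilon$.
\end{lem}

\begin{proof}
Suppose $n\geq0$. By Lemma \ref{lem:fibre} the functor $C\mapsto\Hom(E_n(C),G)$ is of finite type, so it is represented by some $C_0$. The cone of $E_n(C_0)\to G$ satisfies $(*_n)$ and is right orthogonal to $\cT_n$. By Lemma \ref{lem:fibre} again, it satisfies $(*_{n-1})$. So we may assume $n=-1$, and we show that $G'=G$ works.

Suppose not. For large $M$, let $\delta$ be the largest index with $t_G(\delta)-\delta\geq M$. It exists by $(*_{-1})$, and it tends to $-\infty$ as $M$ grows. Put $a=t_G(\delta)$. For large $M$ we have $a<0$ and $b=\delta+2g-2-a<0$, so $\Phi_{\delta,a}=0$. But Theorem \ref{thm:key} applies by the choice of $\delta$. It gives $G_{\delta,a}=0$, a contradiction.
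\end{proof}

\begin{thm}\label{thm:weights}
A complex $F\in\D(B)$ lies in $\cZ(m,n)$ if and only if its weights at $\delta$ lie in $[-\delta-n,m]$ for all $\delta\gg0$.
\end{thm}

\begin{proof}
Only sufficiency needs proof. The complex $\cL^{-1}\otimes F$ satisfies $(*_n)$. By Lemma \ref{lem:peel}, there is a triangle $T\to F\to F'$ with $T\in\cZ(-1,n)$ and with $t_{F'}$ bounded above by some $M\geq0$. By the symmetry between $\delta$ and $-\delta$, all weights of $F'$ lie in $[-M,M]$.

Apply the lemma to $F'$. The resulting cone $F''$ has weights bounded below, while $t_{F''}(\epsilon)-\epsilon$ is bounded above. So $F''$ has no weights at $\epsilon\ll0$, and $F''=0$. Hence $F'\in\cZ(M,-1)$.

We also have $t_{F'}(\delta)\leq m$ for $\delta\gg0$. If $M>m$, the last component $E_M(C)$ of $F'$ therefore has $\Psi_\delta(C)=0$ for all $\delta\gg0$. This forces $C=0$ by ampleness. Repeating the argument gives $F'\in\cZ(m,-1)$.
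\end{proof}

Theorem \ref{thm:weights} has two consequences. By \eqref{wphi}, the functor $\Phi_{\delta,a}$ takes values in $\cZ(m,n)$ whenever $a\leq m$ and $b\leq n$. In particular it always takes values in $\cZ$. Also, the duality
\[
F\longmapsto F^*=F^\vee\otimes\cL
\]
exchanges $\cZ(m,n)$ and $\cZ(n,m)$.

Let $\cJ_{\delta,a}$ be the essential image of $\Phi_{\delta,a}$. To locate it inside the blocks we use the following theorem of Toda \cite{Toda}; see also \cite{BKr}. It is an instance of the projectivization formula of Jiang and Leung \cite{JL}, which holds over any field.

\begin{thm}\label{thm:toda}
Let $m\geq g$, and let $\alpha:X_m\to\Pic^mX$ be the Abel--Jacobi map. Then $\alpha^*$ is fully faithful, and
\[
\D(X_m)=\big\langle\D(X_{2g-2-m}),\ \alpha^*\D(\Pic^mX)(1),\dots,\alpha^*\D(\Pic^mX)(m-g+1)\big\rangle.
\]
\end{thm}

For $m\geq0$, mutate $\cT_m$ to the right end of $\cZ(m,n)$. This gives
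\[
\cZ(m,n)=\langle\cZ(m-1,n),\cR(m,n)\rangle.
\]
The projection $\tau:\cZ(m,n)\to\D(X_m)$ onto the block $\cT_m$ restricts to an equivalence on $\cR(m,n)$.

\begin{lem}\label{lem:row}
The category $\cR(m,n)$ has a semiorthogonal decomposition whose first component is equivalent to $\D(X_{\min(m,2g-2-m)})$. The other components are the categories $\cJ_{\delta,m}\simeq\D(J_\delta)$ with
\[
n-m<\delta\leq m+n-2g+2,
\]
in decreasing order of $\delta$.
\end{lem}

\begin{proof}
The range contains exactly $\max(m-g+1,0)$ values of $\delta$, whatever the parity of $d$. So we may assume $m\geq g$. Fix $\delta$ in the range, and let $F\in\cZ(m,n)$.

Since $\delta>n-m$, the twisted blocks have weights $<m$ at every $\epsilon\geq\delta$. Thus $t_F(\epsilon)\leq m$ for these $\epsilon$, and $F_{\delta,m}=\Psi_\delta(\tau F)$. Theorem \ref{thm:key} gives
\[
\RHom(\Phi_{\delta,m}(C),F)\simeq\RHom(C,\Psi_\delta(\tau F)).
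\]
The upper bound on $\delta$ says that $b\leq n$, so $\Phi_{\delta,m}(C)\in\cZ(m,n)$. The formula now shows that $\Phi_{\delta,m}(C)\in\cR(m,n)$, and that $\tau\Phi_{\delta,m}$ is left adjoint to $\Psi_\delta$.

Put $u=(d+\delta)/2$. By autoduality of the Jacobian, $A\mapsto A(-ux)$ identifies $J_\delta$ with the dual of $\Pic^mX$. By the seesaw principle, $\cP^{(m)}$ is then $\cO_{X_m}(u)$ times the pullback of a Poincar\'e bundle on $\Pic^mX\times J_\delta$. So $\Psi_\delta$ is $\alpha_*(-\otimes\cO(u))$ followed by Mukai's equivalence \cite{Muk}. Its left adjoint is therefore fully faithful, with image $\alpha^*\D(\Pic^mX)(-u)$.

As $\delta$ varies, $u$ takes $m-g+1$ consecutive values. The lemma follows from Theorem \ref{thm:toda}, twisted by a line bundle.
\end{proof}

Now put
\[
\cZ_N=\cZ(N,N),\qquad\cR_N^+=\cR(N,N-1),\qquad\cR_N^-=\cR(N,N)^*.
\]
Dualizing the decomposition $\cZ_N=\langle\cZ(N-1,N),\cR(N,N)\rangle$ gives $\cZ_N=\langle\cR_N^-,\cZ(N,N-1)\rangle$. Therefore
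\begin{equation}\label{finite}
\cZ_N=\langle\cR_N^-,\cZ_{N-1},\cR_N^+\rangle=\langle\cR_N^-,\dots,\cR_0^-,\cR_0^+,\dots,\cR_N^+\rangle.
\end{equation}
In other words, one mutates $\cL\otimes\cT_N$ to the far left and $\cT_N$ to the far right, and then repeats with $N-1$.

Put $h_\delta=\delta/2+g-1$. Lemma \ref{lem:row} divides the $\cR_a^\pm$ into the following \emph{pieces}:
\begin{itemize}
\item a category $\cS_a^\pm\simeq\D(X_{\min(a,2g-2-a)})$ in $\cR_a^\pm$, for $0\leq a\leq2g-2$;
\item the categories $\cJ_{\delta,a}\subset\cR_a^+$, for $\delta\geq0$ and $a>h_\delta$;
\item the categories $\cJ_{\delta,a}^*\subset\cR_a^-$, for $\delta\geq1$ and $a\geq h_\delta$.
\end{itemize}

Let $\delta\geq1$. Over $B_{\leq\delta}$ the map $P_\delta\to B$ is the inclusion of $S_\delta$, so the pieces with index $\delta$ vanish on $B_{\leq\delta-1}$. On $B_{\leq\delta}$, each of them consists of the direct images from $S_\delta$ of $\D(J_\delta)\otimes\ell^w$ for one $w$. For $\cJ^*_{\delta,a}$ we have $w=-a-\delta$. For $\cJ_{\delta,a}$, Grothendieck duality gives $w=a-2(\delta+g-1)$. The first family covers $w\leq-\delta-h_\delta$ and the second covers $w>-\delta-h_\delta$. So \emph{each weight component of $S_\delta$ occurs exactly once}.

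We say that $F$ satisfies the \emph{window condition} at $\delta\geq1$ if its weights $w$ at $\delta$ satisfy
\begin{equation}\label{window}
-\delta-h_\delta<w\leq h_\delta.
\end{equation}
Equivalently, $t_F(\delta)\leq h_\delta$ and $t_{F^*}(\delta)<h_\delta$. The width $2(\delta+g-1)$ is the one in \cite{HL}. Let $\cW_e\subset\D(B)$ consist of the complexes that satisfy the window condition at all $\delta>e$.

\begin{lem}\label{lem:gen}
For every quasi-compact open $U\subset B$, the restrictions of objects of $\cZ$ generate $\D(U)$ as a triangulated category.
\end{lem}

\begin{proof}
Take $\delta<2-2g$, and let $q:P_\delta\to B$ be the projection. Since $K_{\delta,0}=\cO$, we have $F\simeq q_*(C\otimes q^*F)$ for a skyscraper $C$ on $J_\delta$. So $q_*:\D(q^{-1}U)\to\D(U)$ is essentially surjective. Also $q^{-1}U\subset P_\delta^{\leq j}$ for some $j$.

We claim that $\D(P_\delta^{\leq j})$ is generated by the objects $\nu_{i*}(C(a))$ with $i\leq j$, $C\in\D(J_\delta\times X_i)$ and $a\in\mathbb Z$. By descending induction on $i$, suppose the category they generate contains all complexes supported on the strata of index $>i$. The Verdier quotient by those complexes is $\D(P_\delta^{\leq i})$. There, Lemma \ref{lem:con}(b) and d\'evissage show that the $\nu_{i*}(C(a))$ generate all complexes supported on $P_\delta^i$. This completes the induction.

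Hence the objects $q_*\nu_{i*}(C(a))$ generate $\D(U)$, and so do their duals. By the description of $\bar P^i$ as a base change, $q_*\nu_{i*}(C(a))=p_{B*}(C'\otimes K_{\delta+2i,a})$ for some $C'\in\D(J_{\delta+2i})$. Its dual lies in $\cJ_{\delta+2i,a}\subset\cZ$.
\end{proof}

\begin{thm}\label{thm:open}
For every $e\geq0$ we have $\cW_e\subset\cZ$, and restriction is an equivalence $\cW_e\simeq\D(B_{\leq e})$. Restriction to $B_{\leq e}$ is fully faithful on every piece other than the $\cJ_{\delta,a}$ and $\cJ^*_{\delta,a}$ with $\delta>e$. The images of these remaining pieces, in their original order, form a semiorthogonal decomposition of $\D(B_{\leq e})$.
\end{thm}

\begin{proof}
For $F,G\in\cW_e$ and $\delta>e$, the weights of $F^\vee\otimes G$ on $S_\delta$ are $<2(\delta+g-1)$. By Lemma \ref{lem:con}(c), restriction is fully faithful on $\cW_e$.

Fix $N$. Let $\cK^+$ and $\cK^-$ be generated by those pieces $\cJ_{\delta,a}$ and $\cJ^*_{\delta,a}$ of $\cZ_N$, respectively, that have $\delta>e$. In \eqref{finite}, move the pieces of $\cK^-$ to the far left and those of $\cK^+$ to the far right, mutating the other pieces through them. We obtain
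\[
\cZ_N=\langle\cK^-,\cM_N,\cK^+\rangle,
\]
where $\cM_N$ is decomposed into mutations of the remaining pieces. These mutations do not change the restriction to $B_{\leq e}$, because $\cK^\pm$ vanish there.

We claim that $\cM_N\subset\cW_e$. Let $F\in\cM_N$, and suppose $t_F(\delta)>h_\delta$ for some $\delta>e$. Since $t_F(\delta)\leq N$ for $\delta\geq0$, there is a largest such $\delta$. Put $a=t_F(\delta)$, so that $\cJ_{\delta,a}\subset\cK^+$. For $\epsilon>\delta$ we have
\[
t_F(\epsilon)\leq h_\epsilon<a+\epsilon-\delta.
\]
Theorem \ref{thm:key} gives a nonzero map $\Phi_{\delta,a}(F_{\delta,a})\to F$, which contradicts $\Hom(\cK^+,F)=0$. If instead $t_{F^*}(\delta)\geq h_\delta$ for some $\delta>e$, the same argument for $F^*$ contradicts $\Hom(F,\cK^-)=0$. This proves the claim.

It follows that the remaining pieces embed in $\D(B_{\leq e})$ and are semiorthogonal there. They generate by Lemma \ref{lem:gen}. In particular, every object of $\D(B_{\leq e})$ is the restriction of an object of some $\cM_N\subset\cZ\cap\cW_e$. Since restriction is fully faithful on $\cW_e$, it is an equivalence, and $\cW_e\subset\cZ$.
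\end{proof}

\begin{proof}[Proof of the main theorem]
Write $(\cC_i)_{i\in\mathbb Z}$ for the sequence \eqref{main}, which is semiorthogonal by \eqref{finite}. Let $\cC_i(e)\subset\D(B_{\leq e})$ be generated by the restriction of $\cC_i$. By Theorem \ref{thm:open}, the $\cC_i(e)$ form a semiorthogonal decomposition of $\D(B_{\leq e})$, in which every object has finitely many nonzero components.

Restriction from $B_{\leq e+1}$ to $B_{\leq e}$ sends $\cC_i(e+1)$ into $\cC_i(e)$. So it commutes with the truncation functors of these decompositions. Since $\D(B)=\lim_e\D(B_{\leq e})$ as enhanced categories, the truncations glue to functors $F\mapsto F_{\geq i}$ on $\D(B)$. The resulting tower is finite on each $B_{\leq e}$.

The $i$-th component of $F$ lies in $\lim_e\cC_i(e)$. For $e\geq2N$ we have $\cZ_N\subset\cW_e$. Hence $\cC_i\to\cC_i(e)$ is an equivalence for large $e$, and the limit is $\cC_i$. This proves \eqref{main}.

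Part 1 is \eqref{finite}. A complex has finitely many nonzero components exactly when it lies in $\cZ$, and we have shown that $\cZ=\bigcup_e\cW_e$. This is part 2. Part 3 follows from Lemma \ref{lem:row}, Theorem \ref{thm:open} and the description of the pieces on $B_{\leq\delta}$.
\end{proof}

\begin{proof}[Proof of the corollary]
The section is the inverse of $\cW_e\simeq\D(B_{\leq e})$. Let $d$ be odd and $e=0$. Then the only remaining pieces are the $\cS_a^\pm$ with $0\leq a\leq2g-2$, so $\cW_0=\cM_{2g-2}\subset\cZ_{2g-2}$.

The stack $B_{\leq0}$ is a $\mu_2$-gerbe over the coarse moduli space, whose derived category is the summand on which $\mu_2$ acts trivially. The group $\mu_2$ acts with weight $a$ on $\cR_a^+$ and with weight $a+1$ on $\cR_a^-$. So for each $a$ exactly one of $\cS_a^\pm$ lies in this summand.
\end{proof}

\section{The orthogonal complement and higher rank}

We return to the right orthogonal $\cA$ of the blocks \eqref{xy}. In characteristic zero, vanishing theorems like part (a) below belong to Teleman's Borel--Weil--Bott theory \cite{Tel}.

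\begin{thm}\label{thm:A}
\begin{enumerate}
\item[(a)] We have $\RHom(\cL^k\otimes\cT_m,\cT_n)=0$ for all $k\geq1$ and all $m,n$. In particular $\cA$ contains $\cL^{-2}\otimes\cZ$, hence $\cL^{-1}$ and a copy of every $\D(B_{\leq e})$.
\item[(b)] Suppose $F$ is right orthogonal to the blocks with $k\in\{0,1\}$, and $t_F(\delta)-\delta\to-\infty$ as $\delta\to+\infty$. Then $F=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $F=\cL^{-k}\otimes T^\vee\otimes T'$ with $T\in\cT_m$ and $T'\in\cT_n$. Choose $M\geq0$ such that $F$ has Tor-amplitude in $[-M,M]$ and $t_F(\epsilon)\leq k\epsilon+M$ for all $\epsilon$. For $\delta\ll0$ we have
\[
\RG(P_\delta,F)=\RG(J_\delta,\cO)\otimes\RG(B,F).
\]
On the strata $P^i_\delta$ with $i\leq-\delta/4$, the weights of $F$ are at most $\delta/2+M<0$. By Lemma \ref{lem:con}, $F$ has no cohomology on their union. The complement has codimension $>-\delta/4$, so $\RG(P_\delta,F)$ lies in degrees $>-\delta/4-M$. Letting $\delta\to-\infty$ gives $\RG(B,F)=0$.

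(b) If $F\neq0$, it has weights at some $\delta\geq0$. Among the $\delta\geq0$ that maximize $t_F(\delta)-\delta$, choose the largest, and put $a=t_F(\delta)$. Theorem \ref{thm:key} gives a nonzero map to $F$ from $\Phi_{\delta,a}(F_{\delta,a})\in\cZ$, a contradiction.
\end{proof}

The growth condition in (b) is sharp, since $t_{\cL^{-1}}(\delta)=\delta$. Part (a) is consistent with the main theorem: a nonzero object of $\cA$ has infinitely many nonzero components in \eqref{main}, and none of them is the last.

For a simple simply connected group $G$ of rank $r$, the natural analogue of \eqref{main} would contain $h^\vee$ copies of each $\D^b(X_{n_1}\times\dots\times X_{n_r})$, where $h^\vee$ is the dual Coxeter number. This is half the number of twists in \cite[Conjecture 1]{XY}. We have neither proved nor disproved this for $r\geq2$. The step we cannot generalize is Lemma \ref{lem:row}, where the number of Jacobians in a symmetric power exactly matches the number of available degrees of line subsheaves.

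\appendix
\section{Cohomology of contracted stacks}

We prove Lemma \ref{lem:con}, following the method of \cite{Tel2,HL}.

Let $R$ be a ring graded in weights $\leq0$, and let $M\neq0$ be a perfect complex of graded $R$-modules with top weight $w$. Then $M\otimes_RR_{<0}$ has weights $<w$. So $M\otimes_RR_0$ also has top weight $w$, with the same component in that weight. In particular it is nonzero.

(a) Let $\rho:S\to Y$ be the projection. Locally on $Y$, compute $\rho_*G$ by the \v Cech nerve of the smooth cover $[W^1/\Gm]\to S$. Its terms are $[W^1\times_Y(W^0)^p/\Gm]$. Their coordinate rings have weights $\leq0$, with $\cO_Y$ in weight zero. By the preceding paragraph, the invariant sections of $G$ on each term restrict isomorphically to $G_0$. Hence $\rho_*G\simeq G_0$.

(b) Let $w$ be the top weight of $G$. By (a), the identity of $G_w$ lifts to a map $\rho^*G_w\otimes\ell^w\to G$, whose cone has fewer weights. A complex with no weights is zero, so pullbacks generate.

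The normalized \v Cech $p$-cochains of $\cO_S$ have weights $\leq-2p$, and each weight space is a vector bundle on $Y$. So $\rho_*\ell^w$ is perfect, which gives finite-dimensionality.

(c) Let $I$ be the ideal of $S$ and $N$ its normal bundle. Then $\RG_S(\cY,G)$ is the colimit of the complexes $\RHom(\cO/I^j,G)$. The successive cones are
\[
\RG\big(S,(\sym^jN^\vee)^\vee\otimes\det N\otimes G|_S\big)[-c],\qquad j\geq0.
\]
The weights here are those of $G|_S$, lowered by $2c+2j$. By (a) and (b), each cone is finite-dimensional and almost all are zero. All of them are zero if $G|_S$ has weights $<2c$. \qed

\end{document}
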